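# Formation and Optimal Cooling of Two-Ion Crystals by a Rotating Field in a High-Magnetic-Field Penning Trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-ion crystal in a Penning trap gives optical access to a target ion that cannot itself be laser cooled. This theoretical paper treats the formation and cooling of such crystals with a tilted quadrupole field rotating about the trap axis. The full Coulomb interaction is retained. In a Langevin model of the cooling, one cooled ion brings any number of ions of any trappable species to thermal equilibrium from every initial state. For two identical ions under the full axial Doppler force, almost every noise-free trajectory ends in the crystal. For a sensor and a target with different charge-to-mass ratios, a cycle of five weak pulses cools all six modes at one sixth of the time-averaged laser friction, the largest rate that any prescribed electric field allows. For $^{232}$Th$^+$-$^{40}$Ca$^+$ in 7 tesla, at equal mean friction, this is 20 times the limit of the two-tone axialization proposed earlier, even with a steep radial beam gradient.

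## I. Introduction

A laser-cooled sensor ion can cool and detect a second ion stored in the same Penning trap. This is the basis of proposals for optical mass spectrometry and motional quantum metrology [1,2]. Berrocal *et al.* [3] formed balanced $^{40}$Ca$^+$-$^{40}$Ca$^+$ crystals from externally produced ions in 7 tesla, and described their cooling under axialization in the harmonic and rotating-wave approximations. The crystal lost its axial orientation over a range of drive amplitudes, which that description does not cover. They also proposed two axialization tones for the unbalanced crystal $^{232}$Th$^+$-$^{40}$Ca$^+$, whose formation was still an experimental goal in September 2026 [4].

Cooling with offset beams and axialization is understood for one ion [5,6] and has been simulated for single-species arrays [7]. Pulsed exchange between modes [8,9] has recently brought all three motions of one ion in a Penning trap below the Doppler limit [10]. In radiofrequency traps, phonon transfer has cooled weakly coupled modes of mixed crystals [11,12]. These methods start from ions that are already localized.

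Rotating fields and thermal equilibrium in a rotating frame are familiar from non-neutral plasmas [13,14], and the field geometry used below has served to compress positron clouds [15]. Simulations show that axial beams can suffice to cool large prolate crystals [16]. Convergence to equilibrium has been proved for Coulomb systems in which every particle is damped [17], and for oscillator chains damped at their ends [18]. We know of no corresponding proof for sympathetic cooling by a single ion.

In this publication we give that proof, and show that the rotating field leaves a balanced pair no persistent motion that could compete with the crystal. We then derive the mode couplings of an unbalanced crystal and construct a sequence that attains the maximum cooling rate. The idea of equalizing decay rates at fixed total damping is known for abstract linear systems [19]. Here it is realized with one electrode pattern, for every mass ratio. Appendices A and B contain the longer steps of the proofs. All predicted numbers are evaluations of the formulas given, and no experiment or simulation is reported.

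## II. Trap and cooling model

We consider $N$ ions with masses $m_j$ and charges $q_j>0$ in an ideal trap with $\vec B=-B\hat z$. Ion 1 is the sensor. The electric potential is

$$\Phi=K\left[\frac{z^2}{2}-\frac{x^2+y^2}{4}+\lambda z\,(x\cos\omega t+y\sin\omega t)\right].\tag{1}$$

The last term can be produced by two four-segment rings, one on each side of the midplane, driven in quadrature and with opposite signs.

In the frame rotating at $\omega$ the equations of motion are, without approximation,

$$m_j\dot{\mathbf v}_j=-\nabla_jU+b_j\,\hat z\times\mathbf v_j+\mathbf F_j,\qquad b_j=q_jB-2m_j\omega,\tag{2}$$

where $\mathbf F_j$ is the laser force and

$$U=\frac12\sum_j\mathbf r_j\cdot A_j\mathbf r_j+U_C,\qquad
A_j=\begin{pmatrix}\kappa_j&0&\lambda k_j\\0&\kappa_j&0\\\lambda k_j&0&k_j\end{pmatrix}.\tag{3}$$

Here $U_C$ is the Coulomb energy, $k_j=q_jK$, and

$$\kappa_j(\omega)=q_jB\omega-m_j\omega^2-k_j/2.\tag{4}$$

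The roots of $\kappa_j$ are the magnetron and modified-cyclotron frequencies of ion $j$. During formation we require

$$\kappa_j(\omega)>\lambda^2k_j\quad\text{for all }j.\tag{5}$$

It is enough to check this for the largest $m_j/q_j$, so it can be met whenever each ion is trappable on its own. The energy $H=\sum_jm_jv_j^2/2+U$ is conserved without lasers. Under Eq. (5) it diverges both at infinity and at collisions.

We use the Langevin description of cooling at temperature $T$. Each cooled velocity component $v$ receives the Itô increment

$$dv=\left[-\gamma v+\frac{k_BT}{m}\frac{d\gamma}{dv}\right]dt+\sqrt{\frac{2\gamma k_BT}{m}}\,dW,\tag{6}$$

with independent Wiener processes $W$. The friction $\gamma(v)$ is smooth and positive, with $\gamma$ and $v\,d\gamma/dv$ bounded. It may be constant, or fall off at large Doppler shifts. We distinguish two configurations.

**(a) All three components of the sensor are cooled.** To first order, an offset beam along $x$ exerts the force $-m\gamma(\dot x+\omega_Ly)$, where $\omega_L$ is set by its intensity gradient [5,6]. Two equal crossed beams with $\omega_L=\omega$ therefore act as pure friction in the rotating frame. Recoil in all directions is included, with intensities chosen to give a common $T$.

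**(b) Only the axial component of the sensor is cooled.** No matching is needed, because $v_z$ is the same in both frames. Transverse recoil is neglected.

In either configuration, further ions may be cooled at the same $T$. For the balanced pair we will also dispense with Eq. (6) and use the full Doppler force.

## III. Penning trap results: injected ions and two-ion crystals

We first find all equilibria of two ions. Let $\mathbf r=\mathbf r_1-\mathbf r_2$, $C=q_1q_2/4\pi\epsilon_0$ and $a=k_1k_2/(k_1+k_2)$. Force balance reads $A_1\mathbf r_1=-A_2\mathbf r_2=C\mathbf r/r^3$. Hence $A\mathbf r=C\mathbf r/r^3$, with

$$A^{-1}=A_1^{-1}+A_2^{-1}=\begin{pmatrix}S_\lambda&0&-\lambda S_\lambda\\0&S_0&0\\-\lambda S_\lambda&0&a^{-1}+\lambda^2S_\lambda\end{pmatrix},\qquad
S_\lambda=\sum_j\frac1{\kappa_j-\lambda^2k_j}.\tag{7}$$

Each equilibrium lies along an eigenvector of $A$. If the eigenvalue is $a_i$, the energy is $\frac32C^{2/3}a_i^{1/3}$ and the curvatures along the other eigenvectors are $a_l-a_i$.

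For $\lambda\ne0$ the largest eigenvalue of $A^{-1}$ exceeds $S_\lambda>S_0$ and is simple. Thus $U$ has exactly two local minima, related by inversion, and every other equilibrium is a saddle. We call these minima the crystal. Its angle $\theta$ to the trap axis obeys

$$\tan2\theta=-\frac{2\lambda aS_\lambda}{1-(1-\lambda^2)aS_\lambda}.\tag{8}$$

As $\lambda\to0$ the crystal becomes the axial string of length $d=(C/a)^{1/3}$, provided that

$$aS_0(\omega)<1.\tag{9}$$

The modes of this string are known [1], and we need them in the following form. The axial modes $\sigma=\pm$ have frequencies $\nu_-<\nu_+$ and satisfy

$$(m_1\nu^2-k_1)\zeta_1=2a(\zeta_1-\zeta_2)=-(m_2\nu^2-k_2)\zeta_2,\qquad\sum_jm_j\zeta_j^2=1.\tag{10}$$

The radial modes, $x_j+iy_j\propto u_je^{i\Omega t}$ in the laboratory, satisfy

$$Q(\Omega)u=0,\qquad Q(\Omega)=\begin{pmatrix}\kappa_1(\Omega)-a&a\\a&\kappa_2(\Omega)-a\end{pmatrix}.\tag{11}$$

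The two eigenvalues of $Q$ never coincide. Both are negative at $\Omega=0$ and at large $\Omega$, and both are positive where Eqs. (5) and (9) hold. There are therefore four simple roots, $\Omega_1<\Omega_2<\omega<\Omega_3<\Omega_4$. With $u$ real, the quantity

$$D_n=\sum_ju_{jn}^2\,(2m_j\Omega_n-q_jB)\tag{12}$$

is negative for the magnetron modes $n=1,2$ and positive for the modified-cyclotron modes $n=3,4$.

### A. Crystallization of externally produced ions

The laser-free flow conserves $H$ and phase-space volume, and Eq. (6) preserves a Maxwellian. The distribution

$$f_*\propto e^{-H/k_BT}\tag{13}$$

is therefore stationary. The question is whether injected ions reach it, since some motion could remain hidden from the one cooled ion. Appendix A excludes this.

**Result 1.** *Let Eq. (5) hold. In configuration (b), assume also $\lambda\ne0$ and $b_1\neq0$. Then, for any $N$, any masses and charges, and every initial state with distinct positions, the distribution of the ions converges to $f_*$ in total variation.*

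The extra conditions in (b) cannot be dropped. For $\lambda=0$ the canonical angular momentum is conserved. For identical ions with $b_j=0$ the center of mass oscillates freely along $y$.

For two ions, $f_*$ concentrates on the crystal at low $T$. At small $\lambda$ the next equilibrium lies higher by

$$\Delta U=\frac{3C}{2d}\left[(aS_0)^{-1/3}-1\right].\tag{14}$$

As an example we take $^{232}$Th$^+$-$^{40}$Ca$^+$ ($m_2/m_1=5.806$) with the calcium frequencies of Ref. [3], $\omega_c/2\pi=2689.37$ kHz and $\omega_z/2\pi=333$ kHz. At $\omega/2\pi=240$ kHz we find $d=11.7$ µm, $aS_0=0.321$ and $\Delta U/k_B=0.99$ K, about 2000 times the Doppler limit.

For the balanced pair, the assumption of a thermal reservoir can be removed. Two equal red-detuned axial beams exert on each ion a force

$$F(v_z)\propto\frac1{1+4(\delta-k_Lv_z)^2/\Gamma^2}-\frac1{1+4(\delta+k_Lv_z)^2/\Gamma^2},\tag{15}$$

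where $\delta<0$ is the detuning, $k_L$ the wave number and $\Gamma$ the linewidth. We use only that $F$ is smooth, $F'(0)<0$, and $v_zF<0$ for $v_z\ne0$. We drop the ion index on the parameters and assume $\lambda\ne0$ and $b\ne0$.

Without noise, $\dot H=\sum_jv_{jz}F(v_{jz})\le0$. By LaSalle's invariance principle, every trajectory approaches bounded solutions on which both axial coordinates are constant. We show that these solutions are at rest.

The center of mass separates on such a solution. Its axial equation fixes its $x$ coordinate. Its $x$ equation then makes its $y$ velocity constant, and boundedness makes that velocity zero.

For the relative motion, put $s=|\mathbf r|$ and $h=2C/s^3$. With $z$ constant,

$$\lambda kx=(h-k)z,\qquad b\dot y=(h-\kappa)x-\lambda kz-m\ddot x.\tag{16}$$

The first equation gives $x=X(s)$, a constant plus a multiple of $s^{-3}$. Then $y^2=P(s)=s^2-z^2-X^2$. If $s$ is constant, so are $x$ and $y$. Otherwise, on an interval where $\dot s\ne0$ and $y\neq0$, energy conservation gives

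$$\dot s^2=\Sigma(s)=\frac{E-\kappa s^2-2\lambda kzX-4C/s}{m\left(X'^2+P'^2/4P\right)},\tag{17}$$

with $E$ constant. Squaring the second of Eqs. (16) yields

$$b^2\frac{P'^2\Sigma}{4P}=\left[(h-\kappa)X-\lambda kz-m\left(X''\Sigma+\tfrac12X'\Sigma'\right)\right]^2.\tag{18}$$

Both sides are rational in $s$ and agree on an interval, so they agree identically. As $s\to\infty$, the left side behaves as $-b^2\kappa s^2/m$ while the right side stays bounded. This is a contradiction.

The eigenvalues of $A=A_1/2$ are distinct, so there are six equilibria, and every trajectory converges to one of them. At a saddle along the unit vector $\mathbf n$, the stiffness matrix of the relative motion has zero $yz$ element and $xz$ element $\lambda k+3hn_xn_z$. The latter is nonzero, because $n_xn_z$ is either zero or has the sign of $\lambda$.

An undamped linear mode would have $\delta z=0$, hence $\delta x=0$ and $\delta\dot y=0$, and the same holds for the center of mass. The saddles are also nondegenerate, so they are hyperbolic. They are not attractors, since $H$ takes lower values nearby. Their stable manifolds therefore have measure zero.

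**Result 2.** *Let two identical ions be subject to the force (15), with $0<\lambda^2k<\kappa$ and $\omega\neq\omega_c/2$. Every trajectory comes to rest in the rotating frame. All initial states outside a set of measure zero lead to the crystal of Eq. (8).*

No radial beam is required, and there is no restriction on the injection energy within the ideal trap. Trajectories depend continuously on noise over finite times. The probability of reaching any neighborhood of the crystal from those initial states thus tends to one for small recoil, including transverse recoil.

### B. Cooling the two-ion crystal in a high magnetic field

Once the string exists, its preparation is limited by the slowest mode. For small oscillations the friction is independent of velocity. Let $\bar\gamma$ be the time average of the friction coefficients, summed over all cooled components.

Position-dependent forces and the Lorentz force do not change phase-space volume. By Liouville's formula, the 12 Floquet multipliers $\mu_i$ of any sequence with period $t_c$ have product $e^{-\bar\gamma t_c}$. The slowest decay rate of the phonon numbers therefore obeys

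$$R\equiv-\frac2{t_c}\ln\max_i|\mu_i|\le\frac{\bar\gamma}{6}.\tag{19}$$

The same argument with singular values covers nonperiodic fields.

To attain this bound we cool only the sensor, along the axis. By Eq. (10) the axial modes decay at $\gamma_\sigma=\gamma m_1\zeta_{1\sigma}^2$, with

$$\gamma_-+\gamma_+=\gamma.\tag{20}$$

The rotating field is now applied in weak pulses, whose frequencies need not satisfy Eq. (5). Each pulse tilts the string. Solving $Q(\omega)\bar u=-\lambda ad\,(1,-1)^T$ for the forced radial motion gives

$$\bar u_1-\bar u_2=-\lambda d\,\chi(\omega),\qquad\chi=\frac{a(\kappa_1+\kappa_2)}{\det Q}.\tag{21}$$

The Coulomb energy contains the cubic term $(3a/2d)\,\delta z\,(x^2+y^2)$ in the relative coordinates. Through this term the tilt contributes to the mode coupling at the same order as the applied field.

We expand the deviations from the forced motion as

$$\delta z_j=\sum_\sigma\frac{\zeta_{j\sigma}(\alpha_\sigma+\alpha_\sigma^*)}{\sqrt{2\nu_\sigma}},\qquad
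\delta x_j+i\delta y_j=\sum_n\sqrt{\frac2{|D_n|}}\,u_{jn}c_n.\tag{22}$$

The squared amplitudes are the mode actions. The variables that become annihilation operators are $\alpha_\sigma$, $c_{1,2}$ and $c_{3,4}^*$. To first order in $\lambda$ the interaction is

$$V=\sum_{n,\sigma}g_{n\sigma}(\alpha_\sigma+\alpha_\sigma^*)\left(c_ne^{-i\omega t}+c_n^*e^{i\omega t}\right),\qquad
g_{n\sigma}=\frac{\lambda G_{n\sigma}}{2\sqrt{\nu_\sigma|D_n|}},\tag{23}$$

with

$$G_{n\sigma}=k_1\zeta_{1\sigma}u_{1n}+k_2\zeta_{2\sigma}u_{2n}-3a\chi(\omega)(\zeta_{1\sigma}-\zeta_{2\sigma})(u_{1n}-u_{2n}).\tag{24}$$

The resonant term exchanges phonons when

$$\omega=\Omega_n+\nu_\sigma\quad(n=1,2),\qquad\omega=\Omega_n-\nu_\sigma\quad(n=3,4).\tag{25}$$

A pulse with $\int|g_{n\sigma}|\,dt=\pi/2$ then swaps the two amplitudes up to phases [8]. This requires that $G_{n\sigma}\neq0$ and that no other term be resonant. Appendix B proves that both conditions can fail at only finitely many values of $B$.

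One cycle consists of the five swaps

$$(-,1),\quad(+,1),\quad(+,2),\quad(+,3),\quad(+,4),\tag{26}$$

performed in this order with the laser off, followed by cooling for a time $\tau$. The swaps move the amplitudes along the single loop $-\to2\to3\to4\to+\to1\to-$.

In six cycles each amplitude spends exactly one cooling interval in each mode. By Eq. (20) it returns reduced by $e^{-\gamma\tau/2}$, whatever the masses. All multipliers thus have modulus $e^{-\gamma\tau/12}$, and $\gamma\tau=\bar\gamma t_c$.

**Result 3.** *Let $q_1/m_1\ne q_2/m_2$, and let $B$ be large enough that some $\omega$ satisfies Eqs. (5) and (9) at $\lambda=0$. Except at finitely many values of $B$, the cycle (26) gives*

$$R=\frac{\bar\gamma}{6}\left[1+O(\lambda_0)\right].\tag{27}$$

*Here $\lambda_0$ is the scale of the pulse amplitudes, and the limit is taken at fixed $\gamma\tau$ and fixed duty cycle. The duty cycle can be chosen arbitrarily close to one.*

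For the balanced crystal both ions are cooled, and each axial mode decays at $\gamma$. Two swaps among the common modes and two among the stretch modes form two loops of length three, which again attain Eq. (19).

Recoil does not change these rates, but it sets the final occupation. Suppose that one cycle adds a total of $\Delta n$ phonons to the six modes. Following an amplitude around the loop bounds every stationary occupation, to leading order, by $\Delta n/(1-e^{-\gamma\tau})$.

Table I lists the pulses for $^{232}$Th$^+$-$^{40}$Ca$^+$. The nearest unwanted first-order resonance is 30 kHz away. A mean amplitude $\lambda=0.02$ gives $|g|/2\pi$ between 0.6 and 1.0 kHz, and the five swaps take 1.6 ms in total.

**Table I.** Radial modes and pulses for the example of Sec. III A, with $u_{1n}=1$. The axial frequencies are 165.3 and 482.4 kHz, with $\sqrt{m_1}(\zeta_1,\zeta_2)=(0.230,0.404)$ and $(0.973,-0.096)$. A negative $\omega$ denotes reversed rotation.

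| $n$ | $\Omega_n/2\pi$ (kHz) | $u_{2n}$ | $D_n/2\pi m_1$ (MHz) | $\sigma$ | $\omega/2\pi$ (kHz) | $\lvert g\rvert/2\pi\lambda$ (kHz) |
|---|---|---|---|---|---|---|
| 1 | 21.2 | 0.981 | −5.00 | − | 186.4 | 38 |
| 1 | 21.2 | 0.981 | −5.00 | + | 503.5 | 32 |
| 2 | 68.1 | −1.221 | −5.38 | + | 550.5 | 50 |
| 3 | 415.7 | −15.05 | 482 | + | −66.6 | 38 |
| 4 | 2647.5 | 0.0016 | 2.61 | + | 2165.2 | 44 |

We now compare this with axialization. A radial beam of friction $\gamma$ adds $im_1\gamma(\Omega-\omega_L)/2$ to $Q_{11}$. First-order perturbation of Eq. (11) gives the cooling rates

$$R_n=\gamma\,\frac{m_1u_{1n}^2(\Omega_n-\omega_L)}{D_n}.\tag{28}$$

The tones proposed in Ref. [3], at 2.715 MHz and 437 kHz, couple mode 2 to mode 4 and mode 1 to mode 3. In the rotating-wave approximation each pair is a closed system whose total damping is independent of the drive. Hence $R\le(R_1+R_3)/2$ for any amplitudes within that approximation.

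For a uniform beam ($\omega_L=0$) this bound is $-1.7\times10^{-3}\gamma$, so the crystal is unstable. For $\omega_L/2\pi=100$ kHz it is $8.2\times10^{-3}\gamma$. The second case is a favorable one: at $\delta=-\Gamma/2$ one has $\omega_L=\Gamma/2k_L\ell$, which requires an intensity scale length $\ell$ of only 7 µm. At equal mean friction, Eq. (27) is larger by a factor of 20. Moreover, $R_1$ falls as $1/B$ at high field and fixed $\omega_L$, whereas $\bar\gamma/6$ does not depend on $B$.

## IV. Conclusions and Outlook

We have extended the theory of two-ion crystals in a Penning trap from small oscillations to formation from arbitrary initial states. In the Langevin model, one cooled ion thermalizes any trappable mixture. Under the full Doppler force, the rotating field makes the crystal the only attractor of a balanced pair. Pulses of the same field cool every mode of an unbalanced crystal at the largest rate compatible with the available friction.

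The results concern an ideal trap. Results 1 and 2 do not bound the formation time, and modes far from the resonances (25) relax slowly under a single weak tone. For unbalanced crystals, the formation proof includes transverse recoil only in configuration (a). We have also not identified the cause of the reorientation observed under axialization in Ref. [3]. Repeating that amplitude scan with the field of Eq. (1) would be a direct test, since the orientation should then follow Eq. (8) throughout the range (5).

## Appendix A: Convergence to thermal equilibrium

The phase space, with collisions removed, is connected. The generator of the process satisfies

$$\mathcal LH=\sum\left[-m\gamma v^2+k_BT\left(\gamma+v\frac{d\gamma}{dv}\right)\right]\le\text{const},\tag{A1}$$

where the sum runs over the cooled components. Since $H$ has compact sublevel sets, the process exists for all times [20]. Together with $\mathcal L^*f_*=0$, this makes $f_*$ an invariant density [21].

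We use two published theorems.

1. If the noise vector fields and their iterated brackets with one another and with the drift span the tangent space everywhere, the transition probability has a density that is smooth in both its initial and final points [22].
2. If a continuous Markov semigroup on $L^1$ has a transition density and a unique invariant density, and the latter is positive almost everywhere, then every density converges to it in $L^1$ [23].

**Removing the Coulomb terms.** Fix a phase-space point and a small neighborhood of it. Let $\mathcal M$ be the closure, in the $C^\infty$ topology on that neighborhood, of all combinations of the fields in the first theorem with smooth coefficients. Neither step changes their span at the point.

The friction terms belong to $\mathcal M$. Thus $\mathcal M$ is closed under its own brackets and under brackets with the laser-free vector field $Z$ of Eq. (2). Below, coordinates without an ion index refer to the sensor. We know that $\mathcal M$ contains $\partial_{v_z}$ and $[\partial_{v_z},Z]=\partial_z$.

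For a function $\varphi$ of the positions, write $V[\varphi]=\sum_jm_j^{-1}\nabla_j\varphi\cdot\partial_{\mathbf v_j}$. Let $Y$ be a constant field and $\varphi$ a first derivative of $U_C$ with respect to $\mathbf r_1$. We claim that

$$Y-V[\varphi]\in\mathcal M\quad\Longrightarrow\quad Y\in\mathcal M.\tag{A2}$$

To see this, replace $z$ by $z+s$ in the coefficients. Every $s$ derivative at $s=0$ is a repeated bracket with $\partial_z$, and so lies in $\mathcal M$.

The shifted field is analytic in $s$ apart from finitely many singular points, none at $s=0$. If the neighborhood is small enough, it can be continued along one path in the complex plane to $s=\infty$, where it tends to $Y$. Any continuous linear functional that vanishes on $\mathcal M$ vanishes along this path, by the identity theorem. It therefore vanishes on $Y$, and the Hahn-Banach theorem gives Eq. (A2).

**The sensor.** In configuration (b), put $w=b_1/m_1\neq0$. Direct calculation gives

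$$\begin{aligned}
[\partial_z,Z]&=-\frac{k_1}{m_1}\left(\partial_{v_z}+\lambda\partial_{v_x}\right)-V[\partial_zU_C],\\
[\partial_{v_x},Z]&=\partial_x+w\partial_{v_y},\\
[\partial_x+w\partial_{v_y},Z]&=w\partial_y-\left(w^2+\frac{\kappa_1}{m_1}\right)\partial_{v_x}-\frac{\lambda k_1}{m_1}\partial_{v_z}-V[\partial_xU_C],\\
[\partial_y,Z]&=-\frac{\kappa_1}{m_1}\partial_{v_y}-V[\partial_yU_C].
\end{aligned}\tag{A3}$$

With Eq. (A2), these lines successively place $\partial_{v_x}$, $\partial_x+w\partial_{v_y}$, $\partial_y$ and $\partial_{v_y}$ in $\mathcal M$. All six directions of the sensor are thus obtained. In configuration (a) they follow at once from the three noise fields and their brackets with $Z$.

**The other ions.** Brackets with the sensor translations now give $V[\varphi]\in\mathcal M$ for every derivative $\varphi$ of $U_C$ with respect to $\mathbf r_1$, of any positive order. Suppose that a covector with velocity components $m_j\boldsymbol\eta_j$ annihilates these fields and $\partial_{\mathbf v_1}$. Then $\boldsymbol\eta_1=0$, and every derivative of positive order of

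$$\psi(\mathbf r)=\sum_{j>1}q_j\,\boldsymbol\eta_j\cdot\nabla_j\frac1{|\mathbf r-\mathbf r_j|}\tag{A4}$$

vanishes at $\mathbf r=\mathbf r_1$. By analyticity, $\psi$ is constant away from the other ions. But it is unbounded near $\mathbf r_j$ unless $\boldsymbol\eta_j=0$.

These fields therefore span all velocity directions. The position part of each bracket with $Z$ equals the velocity part of the original field, so the brackets supply all position directions. The first theorem applies.

**Uniqueness and convergence.** Suppose that $f\ne f_*$ is another invariant density. The evolution preserves positivity and integrals, so the positive and negative parts of $f-f_*$ are separately invariant. Both are nonzero.

Let $\mathcal E=\{f>f_*\}$, and let $p(\xi)$ be the probability of being in $\mathcal E$ one time unit after starting at $\xi$. Invariance of the positive part gives $p=1$ almost everywhere on $\mathcal E$. Invariance of $f_*$ then gives $p=0$ almost everywhere outside $\mathcal E$. However, $p$ is continuous, by the first theorem and Scheffé's lemma. This is impossible on a connected space.

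The second theorem now gives convergence for every initial density. A point initial state has a density after any positive time, which proves Result 1.

## Appendix B: Validity of the pulse sequence

**Couplings and resonances.** Since $Q(\omega)$ increases with $B$ for $\omega>0$, the fields admitted in Result 3 form an interval $B>B_*$. The pulses are selective if the 20 numbers $\Omega_n$ and $\Omega_n\pm\nu_\sigma$ are distinct.

Let $B\to\infty$ at fixed $K$. The axial modes do not change, and Eq. (11) gives

$$\Omega_1\simeq\frac K{2B},\quad u\to(1,1);\qquad\Omega_2\simeq\frac{3K}{2B},\quad u\to\left(\frac1{k_1},-\frac1{k_2}\right).\tag{B1}$$

Each modified-cyclotron mode localizes on one ion $j$, with $\Omega\simeq q_jB/m_j$. The 20 numbers are thus distinct at large $B$.

At every frequency (25) both $|\kappa_j|$ diverge, so $\chi\to0$. The couplings of the three kinds of radial mode tend to

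$$k_1\zeta_1+k_2\zeta_2,\qquad\zeta_1-\zeta_2,\qquad k_j\zeta_j.\tag{B2}$$

None of these vanishes. If the first did, Eq. (10) would also give $m_1\zeta_1+m_2\zeta_2=0$. If the second did, it would give $m_j\nu^2=k_j$ for both ions. Either case implies equal charge-to-mass ratios. If one $\zeta_j$ vanished, Eq. (10) would force the other to vanish.

For the balanced crystal, the couplings within the common and stretch sectors are proportional to $1$ and $1-3\chi$, and $\Omega_{4,3}=\omega_c-\Omega_{1,2}$. The same conclusions hold.

The roots $\Omega_n$ are simple throughout $B>B_*$. The frequency differences and the products $G_{n\sigma}\det Q$, with $u_{1n}=1$, are therefore analytic algebraic functions of $B$. They are not identically zero, so they have finitely many zeros.

**Error estimate.** Take pulses $\lambda(t)=\lambda_0e(\lambda_0t)$ with a smooth envelope $e\geq0$ of compact support, and let $\gamma$ and $1/\tau$ be proportional to $\lambda_0$. The pulse phases repeat in every cycle.

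In the frame of a pulse, let $L(0)$ be the matrix of the linearized motion about the string. Its eigenvalues, $\pm i\nu_\sigma$ and $\pm i(\Omega_n-\omega)$, are nonzero. There is thus a smooth family of equilibria $\xi_*(\lambda)$ with linearizations $L(\lambda)$. The deviation $\eta=\xi-\xi_*$ obeys

$$\dot\eta=L(\lambda)\eta-\dot\xi_*+O(|\eta|^2).\tag{B3}$$

Subtracting $L^{-1}\dot\xi_*=O(\lambda_0^2)$ from $\eta$ reduces the forcing to $O(\lambda_0^3)$. The flow of $L(0)$ is bounded. Gronwall's inequality then shows that deviations starting at $O(\lambda_0^2)$ remain of that order for the duration $O(1/\lambda_0)$ of a cycle.

Along any such trajectory, the linearized interaction equals Eq. (23) up to $O(\lambda_0^2)$, which changes the propagator by $O(\lambda_0)$. One integration by parts bounds the effect of the nonresonant terms by $O(\lambda_0)$. The same bound holds for the oscillating friction terms during cooling, since $\nu_-\ne\nu_+$.

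The derivative of the cycle map is therefore the damped cyclic permutation of Sec. III B plus $O(\lambda_0)$, uniformly in the phases. This is a contraction in a suitable norm. The map consequently has a fixed point within $O(\lambda_0^2)$ of the string, with $|\mu_i|=e^{-\gamma\tau/12}[1+O(\lambda_0)]$. Equation (27) follows.

## References

[1] M. J. Gutiérrez *et al.*, Phys. Rev. A **100**, 063415 (2019).

[2] J. Cerrillo and D. Rodríguez, EPL **134**, 38001 (2021).

[3] J. Berrocal *et al.*, Phys. Rev. A **105**, 052603 (2022); arXiv:2203.16933.

[4] A. Schupeta *et al.*, arXiv:2609.16713.

[5] W. M. Itano and D. J. Wineland, Phys. Rev. A **25**, 35 (1982).

[6] R. J. Hendricks, E. S. Phillips, D. M. Segal, and R. C. Thompson, J. Phys. B **41**, 035301 (2008).

[7] S. Jain, J. Alonso, M. Grau, and J. P. Home, Phys. Rev. X **10**, 031027 (2020).

[8] E. A. Cornell, R. M. Weisskoff, K. R. Boyce, and D. E. Pritchard, Phys. Rev. A **41**, 312 (1990).

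[9] D. J. Gorman *et al.*, Phys. Rev. A **89**, 062332 (2014).

[10] B. J. McMahon and B. C. Sawyer, arXiv:2602.02937.

[11] S. A. King *et al.*, Phys. Rev. X **11**, 041049 (2021).

[12] P.-Y. Hou *et al.*, Phys. Rev. X **14**, 021003 (2024).

[13] X.-P. Huang *et al.*, Phys. Plasmas **5**, 1656 (1998).

[14] D. H. E. Dubin and T. M. O'Neil, Rev. Mod. Phys. **71**, 87 (1999).

[15] C. A. Isaac *et al.*, Phys. Rev. Lett. **107**, 033201 (2011).

[16] J. Zaris *et al.*, arXiv:2602.22541.

[17] Y. Lu and J. C. Mattingly, Nonlinearity **33**, 675 (2020).

[18] J.-P. Eckmann, C.-A. Pillet, and L. Rey-Bellet, Commun. Math. Phys. **201**, 657 (1999).

[19] T. Lelièvre, F. Nier, and G. A. Pavliotis, J. Stat. Phys. **152**, 237 (2013).

[20] R. Khasminskii, *Stochastic Stability of Differential Equations*, 2nd ed. (Springer, 2012), Chap. 3.

[21] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986), Theorem 4.9.17.

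[22] L. Hörmander, Acta Math. **119**, 147 (1967); K. Ichihara and H. Kunita, Z. Wahrscheinlichkeitstheorie verw. Geb. **30**, 235 (1974).

[23] K. Pichór and R. Rudnicki, J. Math. Anal. Appl. **249**, 668 (2000).
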